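\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hot}{\mathbin{\tilde{\otimes}}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Endst}{\operatorname{End}^{*}}
\newcommand{\Cor}{\mathfrak{Cor}}
\newcommand{\e}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Correspondences as retracts of external products]{Correspondences of spectral triples as retracts of external products}
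\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mesland's theorem that unbounded $C^{k}$-cycles with connection compose by an algebraic formula, and yield a category of spectral triples with a functor to $KK$-theory. A connection exhibits the internal tensor product as a retract of the external Haagerup tensor product, where the two operators anticommute exactly. The resolvent of the product operator and its compactness then come from one norm convergent integral, and smoothness comes from the Leibniz rule.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A spectral triple \cite{Con} describes a noncommutative geometry by an algebra $A$, a graded Hilbert space $H$ on which it acts, and an odd selfadjoint operator $D$ playing the part of the Dirac operator. With a $C^{*}$-module in place of $H$ one obtains the unbounded cycles of Baaj and Julg \cite{BJ} for Kasparov's $KK$-theory \cite{Kas}. The external product of two such cycles is represented by the sum $S\otimes 1+\gamma\otimes T$ of two anticommuting operators, where $\gamma$ is the grading.

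On the internal tensor product the second summand is not defined. Mesland \cite{Mes} defined it by means of a connection $\nabla$ on a smooth submodule, and introduced for each $k\geq 1$ a class of $C^{k}$-cycles with connection that is closed under the resulting product. The purpose of this paper is a new proof of his two main theorems.

\begin{thm}[\ref{product}]
Let $(E,S,\nabla)$ and $(F,T,\nabla')$ be $C^{k}$-cycles with connection for $(A,B)$ and $(B,C)$. Then
\[(E,S,\nabla)\circ(F,T,\nabla')=(E\hot_{\cB}F,\ S\otimes 1+1\otimes_{\nabla}T,\ 1\otimes_{\nabla}\nabla')\]
is a $C^{k}$-cycle with connection for $(A,C)$, and $\circ$ is associative up to isomorphism.
\end{thm}

A correspondence from $(A,H,D)$ to $(B,H',D')$ is a cycle whose product with the second triple is isomorphic to the first.

\begin{thm}[\ref{functor}]
The $C^{k}$-spectral triples and their correspondences form a category $\Cor_{k}$, and the bounded transform is a functor $\Cor_{k}\to KK$.
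\end{thm}

The proof in \cite{Mes} develops a theory of pairs and triples of almost anticommuting operators, and carries it through the Sobolev chains by induction on three indices. It returns from $C^{*}$-modules to smooth modules through an analysis of their endomorphism algebras. Later work concerns conditions of first order. Kaad and Lesch \cite{KL1,KL2} obtain the product from a local-global principle, and their construction is extended in \cite{BMS,MR}. Lesch and Mesland \cite{LM} give a direct proof that sums of weakly anticommuting operators in $C^{*}$-modules are selfadjoint and regular. These papers allow weaker commutator hypotheses, which we do not consider. As far as we know, \cite{Mes} has remained the only proof of the two theorems for general $k$.

Our proof is based on the external product. By Cuntz and Quillen \cite{CQ}, a connection is the same as a splitting $\sigma:E\to E\hot\cB$ of the module multiplication. It therefore defines an idempotent $P$ on $E\hot F$ whose range is $E\hot_{\cB}F$, and
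\[S\otimes 1+1\otimes_{\nabla}T=P\,(S\otimes 1+\gamma\otimes T)\,P .\]
The smoothness hypotheses imply that $P$ has bounded commutators with both summands. The resolvent of the external sum is an explicit integral, and its compression by $P$ is a parametrix for the internal sum. The integral converges in the norm of the smooth module, so it also proves compactness there. Finally, the left action and the connection of the product are composites of maps with bounded commutators. Thus we need no theorem on sums of almost anticommuting operators, no spectral invariance, no approximate units and no curvature computation. The only outside results are elementary facts on operator spaces and $C^{*}$-modules and, as in \cite{Mes}, Kucerovsky's criterion \cite{Kuc}.

Several ingredients have been used before. The splitting of \cite{CQ} appears in \cite[\S 5]{Mes} and \cite{MR}. The integral is that of Da Prato and Grisvard \cite{DG}. Its use for weakly anticommuting operators is discussed in \cite{LM}; here it is applied only to operators that commute exactly. The expansion of $\langle(s+t)x,(s+t)x\rangle$ behind our a priori estimate is common to all the papers above. The idea of using a connection to compare a smooth module with a Hilbert space is from \cite[\S 5.5]{Mes}, and we implement it by the familiar device of rescaling a derivation. The approximation of compact operators one tensor factor at a time, and the verification of Kucerovsky's conditions, follow \cite[\S 6.3]{Mes}.

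Section 1 sets up smooth algebras and modules. Section 2 defines cycles and proves the a priori estimate. Section 3 constructs the product and the category. We state the definitions of \cite{Mes} in a non-recursive form, and the appendix shows that the two forms agree. Remark \ref{conventions} records the conventions we fix where \cite{Mes} leaves them implicit.

\section{Smoothness}

All $C^{*}$-algebras are separable and $\mathbb{Z}/2$-graded. Every grading is denoted by $\gamma$, and commutators are graded. Tensor products of maps carry no implicit signs. We fix $k\geq 1$.

\subsection{Operator spaces}
We abbreviate ``completely bounded'' to cb. An estimate written with $\lesssim$ holds for matrices of every size, with a constant independent of the size. We use the following standard properties of the Haagerup tensor product $\hot$ (see \cite[\S\S 1.5, 3.4]{BL} and \cite[Ch.~9]{ER}).
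\begin{itemize}
\item It is associative, preserves complete quotient maps, and satisfies $\|f\otimes g\|_{cb}\leq\|f\|_{cb}\|g\|_{cb}$. Multiplication of Hilbert space operators is completely contractive on it.
\item Product functionals separate its points. Hence, by slicing, a tensor product of injective cb maps is injective.
\item If $\cH$ is the column Hilbert space $\ell^{2}$, then $\cH\hot M$ is the space of norm convergent columns over $M$.
\end{itemize}
We grade $\cH$ so that infinitely many basis vectors are even and the infinitely many remaining ones are odd. An operator module over an algebra $\cB$ is an operator space $M$ with a cb action $M\hot\cB\to M$, and similarly on the left. The module tensor product $M\hot_{\cB}N$ is the quotient of $M\hot N$ by the closed span of the elements $xb\otimes y-x\otimes by$. Formulas involving sums of elementary tensors extend to the completed tensor products by continuity.

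\subsection{Sobolev algebras}
Let $(B,H,D)$ be a spectral triple, with $B\subset\mathbb{B}(H)$. Its \emph{Sobolev algebra} $\cB_{k}$ consists of the $b\in B$ that preserve $\Dom D$ and for which $[D,b]$ is bounded on the Sobolev spaces of $D$ of all integer orders $|j|<k$. Its matrix norms are
\begin{equation}\label{knorm}
\|b\|_{k}=\max\Big\{\|b\|,\ \max_{|j|<k}\big\|(D+i)^{j}[D,b](D+i)^{-j}\big\|\Big\}.
\end{equation}
The involution is completely anti-isometric for these norms. If $\cB_{k}$ is dense in $B$, the triple is called $C^{k}$, and $B$ equipped with it is a \emph{$C^{k}$-algebra}. Unital algebras are assumed to act unitally. We write $\cB=\cB_{k}+\C 1$, and likewise $\cA$ and $\cC$ for $C^{k}$-algebras $A$ and $C$.

The norm of $\cB$ is given by representations that are arbitrarily close to a $*$-representation.

\begin{lemma}\label{rescale}
There are a Hilbert space $K$ and unital homomorphisms $\rho_{\e}:\cB\to\mathbb{B}(K)$, $0\leq\e\leq 1$, such that $\rho_{0}$ is a $*$-homomorphism, $\|\rho_{\e}-\rho_{0}\|_{cb}=O(\e)$, and $\rho_{\e}$ is a complete isomorphism onto its range for each $\e>0$.
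\end{lemma}

\begin{proof}
The operator $D'=i\gamma D$ is selfadjoint, $D'^{2}=D^{2}$, and $\delta(b):=D'b-bD'=i\gamma[D,b]$. Put $\Lambda_{\e}=1+i\e D'$ and $y^{\e,j}=\Lambda_{\e}^{j}y\Lambda_{\e}^{-j}$. Since $|\Lambda_{1}|=|D+i|$, the norms in \eqref{knorm} are those of $b$ and the $\delta(b)^{1,j}$. The operators $\Lambda_{\e}^{-1}$ and $\e\Lambda_{1}\Lambda_{\e}^{-1}$ are contractions. Expanding $\Lambda_{\e}^{|j|}=((1-\e)+\e\Lambda_{1})^{|j|}$ therefore gives $\|\delta(b)^{\e,j}\|\leq 2^{k}\|b\|_{k}$ for $|j|<k$. Moreover
\[b^{\e,j+1}-b^{\e,j}=i\e\,\delta(b)^{\e,j}\Lambda_{\e}^{-1}.\]
Hence the homomorphisms
\[\rho_{\e}(b)=\bigoplus_{|j|<k}\begin{pmatrix}b^{\e,j}&0\\ \e\,\delta(b)^{\e,j}&b^{\e,j}\end{pmatrix}\]
satisfy $\|\rho_{\e}-\rho_{0}\|_{cb}=O(\e)$, and $\rho_{0}$ is a multiple of the given representation. For $\e>0$ the operator $\Lambda_{\e}\Lambda_{1}^{-1}$ is invertible, so the entries of $\rho_{\e}(b)$ control $\|b\|_{k}$.
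\end{proof}

\subsection{Smooth modules}
Put $\cH_{\cB}=\cH\hot\cB$, with inner product $\langle x,y\rangle=\sum x_{n}^{*}y_{n}$.

\begin{definition}
A \emph{$C^{k}$-module} over $B$ is a module $E=p\cH_{\cB}$, where $p$ is an even, selfadjoint, idempotent cb module map of $\cH_{\cB}$.
\end{definition}

Let $p_{n}\in E$ be the columns of the matrix $p$. Then
\begin{equation}\label{frame}
x=\sum p_{n}x_{n}\quad\text{and}\quad x_{n}=\langle p_{n},x\rangle\quad(x\in E),\qquad\|(p_{1},\dots,p_{n})\|\leq\|p\|_{cb}.
\end{equation}
So a cb module map $Y$ is given by the bounded matrix with norm convergent columns $Yp_{n}$, and $\|Y\|_{cb}$ is equivalent to the norm of this matrix. We call $Y$ \emph{adjointable} if it has an adjoint of the same kind, and write $\Endst(E)$ for the adjointable endomorphisms. The ideal $\K(E)$ of \emph{compact} operators consists of those whose matrix is a norm limit of finite matrices over $\cB_{k}$. Applying the inclusions $\cB_{k}\subset\cB_{l}\subset B$ to matrices extends scalars. This yields $C^{l}$-modules $E^{l}$ for $1\leq l\leq k$ and a $C^{*}$-module $\mathscr{E}=p(\cH\hot B)$, to which adjointable and compact operators extend.

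Let $L$ be either $\cB$ or $\cB\hot\cB$, the latter with the involution $(a\otimes b)^{*}=b^{*}\otimes a^{*}$. In both cases taking the conjugate transpose is bounded on matrices over $L$, uniformly in their size. Write $E_{L}=p(\cH\hot L)$, which is $E$ or $E\hot\cB$. The inner product extends to a pairing $E\times E_{L}\to L$.

\begin{lemma}\label{adjoint}
Let $E,E'$ be $C^{k}$-modules and $\omega:E\to E'_{L}$ a cb module map. Suppose that $\omega'$ maps a dense subspace of $E'$ to $E_{L}$ and that $\langle x,\omega'y\rangle=\langle y,\omega x\rangle^{*}$. Then $\omega'$ extends to a cb module map, and $\|\omega'\|_{cb}\lesssim\|\omega\|_{cb}$.
\end{lemma}

\begin{proof}
By \eqref{frame} the matrix $w$ over $L$ with columns $\omega p_{n}$ is bounded. The $n$-th coordinate of $\omega'y$ is $\langle y,\omega p_{n}\rangle^{*}=\sum_{m}w_{mn}^{*}y_{m}$. So $\omega'$ is multiplication by the bounded matrix $w^{*}$.
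\end{proof}

Let $V$ be an operator module over $\cB$. A map $V\to E$ is \emph{approximable} if it is a cb-norm limit of finite sums of maps $v\mapsto eb\,\phi(v)$, with $e\in E$, $b\in\cB_{k}$ and $\phi:V\to\cB$ a cb module map. This property is stable under cb-norm limits and under composition with cb module maps on either side.

\begin{lemma}\label{compact}
An operator $Y\in\Endst(E)$ is compact if and only if it is approximable.
\end{lemma}

\begin{proof}
A compact operator is a limit of finite sums $\sum p_{m}b_{mn}\langle p_{n},\cdot\,\rangle$ with $b_{mn}\in\cB_{k}$. Conversely, let $q_{n}$ be the projection onto the first $n$ coordinates. If $Y$ is approximable, then its entries lie in $\cB_{k}$ and $q_{n}Y\to Y$ in norm. Since $Y$ is adjointable its rows converge, so $q_{n}Yq_{m}\to q_{n}Y$ in norm as $m\to\infty$.
\end{proof}

A densely defined symmetric module map $S$ in $E$ is \emph{selfadjoint and regular} if $S\pm i:\Dom S\to E$ are bijective with cb inverses. These inverses are then adjoint to each other. After extension of scalars $S\pm i$ still have dense range, so the closure of $S$ is selfadjoint and regular in each $E^{l}$ and in $\mathscr{E}$. The \emph{Sobolev chain} of $S$ consists of the modules $E_{j}=\Dom S^{j}$, $j\geq0$, with the matrix norms $\|(S+i)^{j}x\|$.

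\section{Connections}

We now describe cycles in terms of two maps, the left action and a splitting of the right action. We then show that a connection allows Hilbert space estimates to be transferred to a smooth module.

\subsection{Connections as splittings}
Let $\Omega^{1}\subset\cB\hot\cB$ be the kernel of the multiplication, and $db=1\otimes b-b\otimes 1$. A \emph{connection} on $E$ is an even cb map $\nabla:E\to E\hot_{\cB}\Omega^{1}$ with $\nabla(eb)=\nabla(e)b+e\otimes db$. Since $\Omega^{1}$ is a direct summand of the left module $\cB\hot\cB$, the target of $\nabla$ is the kernel of the multiplication $\mu:E\hot\cB\to E$. As observed in \cite{CQ}, the formula
\[\sigma(e)=e\otimes 1+\nabla(e)\]
identifies connections with even cb module maps $\sigma:E\to E\hot\cB$ satisfying $\mu\sigma=1$. We use $\nabla$ and $\sigma$ interchangeably.

Put $\{e,e'\}=\langle e,\sigma e'\rangle\in\cB\hot\cB$. The connection is \emph{Hermitian} if $\langle e,\nabla e'\rangle-\langle e',\nabla e\rangle^{*}=d\langle e,e'\rangle$. This is the same as
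\begin{equation}\label{hermitian}
\{e,e'\}=\{e',e\}^{*}.
\end{equation}

\subsection{Cycles}
Let $S$ be odd, selfadjoint and regular in $E$. If $M$ is one of $E$, $\cA\hot E$, $E\hot\cB$, we obtain subspaces $M_{j}\subset M$ by replacing $E$ with $E_{j}$. We let $S$ act on the last two spaces as $\gamma\otimes S$ and $S\otimes 1$. An even map $f:M\to N$ between such spaces is \emph{transverse $C^{k}$} if it is cb from $M_{j}$ to $N_{j}$ for $0\leq j\leq k$, and $Sf-fS$ extends to a map that is cb from $M_{j}$ to $N_{j}$ for $0\leq j<k$.

\begin{definition}\label{cycle}
Let $A,B$ be $C^{k}$-algebras. A \emph{$C^{k}$-cycle with connection} $(E,S,\nabla)$ for $(A,B)$ consists of a $C^{k}$-module $E$ over $B$, an odd selfadjoint regular operator $S$ in $E$, a Hermitian connection $\nabla$, and an essential graded $*$-representation of $A$ on $\mathscr{E}$ under which $\cA$ acts on $E$. We require that
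\begin{enumerate}
\item the action $\alpha:\cA\hot E\to E$ and the splitting $\sigma:E\to E\hot\cB$ are transverse $C^{k}$;
\item $a(S\pm i)^{-1}\in\K(E)$ for all $a\in\cA_{k}$;
\end{enumerate}
and that the same holds for $E^{l}$, with $l$ in place of $k$, for each $1\leq l<k$.
\end{definition}

Note that $S\alpha-\alpha S$ is the map $a\otimes e\mapsto[S,a]e$, and that $S\sigma-\sigma S=[S,\nabla]$. By Lemma \ref{adjoint} the operators $[S,a]$ are adjointable, so $(\mathscr{E},S)$ is an unbounded cycle in the sense of \cite{BJ}. A $C^{k}$-spectral triple for $B$ is a $C^{k}$-cycle for $(B,\C)$, with $\sigma$ the identity. An \emph{isomorphism} of cycles is an even adjointable unitary intertwining the left actions, the operators and the connections. It automatically identifies the modules $E^{l}$ and their Sobolev chains.

\begin{remark}\label{conventions}
(a) In \cite[\S 4.3]{Mes} the projection $p$ is the Gram matrix of a frame, and the smooth module is treated as a direct summand of the standard module. Accordingly we take columns to converge in norm. Connections in cycles are taken to be Hermitian, since this is what makes the product operator symmetric.

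(b) For nonunital $B$, a Gram matrix has its entries in $\cB_{k}$. We allow entries in the unitization $\cB$, so that $(\cB,0,d)$ is available as an identity morphism, as in \cite[\S\S 5.1--5.2]{Mes}. The modules with entries in $\cB_{k}$ are closed under our product, so the theorems hold for this smaller class too, once these identities are adjoined.

(c) Left actions are essential, as in \cite[\S 1.2]{Mes}. In constructing the product we use this only to identify the $C^{*}$-completion of $E\hot_{\cB}F$, and even there it is superfluous if $p$ has entries in $\cB_{k}$. The bounded approximate units assumed in \cite{Mes} are not needed.
\end{remark}

\subsection{An a priori estimate}
The following proposition is the only place where the particular form of the norm \eqref{knorm} enters.

\begin{proposition}\label{estimate}
Let $E$ be a $C^{k}$-module with connection $\sigma$. Let $V$ be an operator module with a dense cb inclusion into $E$, such that $\sigma$ restricts to a cb map $V\to V\hot\cB$. Let $s,t:V\to E$ be symmetric cb module maps for which $(s\otimes 1)\sigma-\sigma s$ and $(t\otimes 1)\sigma-\sigma t$ extend to cb maps on $E$. Suppose that
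\[\langle sx,ty\rangle+\langle tx,sy\rangle=\langle x,cy\rangle\qquad(x,y\in V)\]
for some cb map $c:E\to E$. Then, in the norm of $E$, for $x\in V$ and $|\im z|\geq 1$,
\begin{equation}\label{apriori}
|\im z|\,\|x\|\lesssim\|(s+t-z)x\|,\qquad\|sx\|+\|tx\|\lesssim\|(s+t)x\|+\|x\|,
\end{equation}
with constants independent of $z$.
\end{proposition}

\begin{proof}
Apply the representations of Lemma \ref{rescale} entrywise to columns, and define
\[\Theta:E\hot\cB\to\mathbb{B}(K,\ell^{2}\otimes K),\qquad\Theta(x\otimes b)=\rho_{0}(x)\rho_{\e}(b).\]
The map $\Theta-\rho_{\e}\mu$ sends $x\otimes b$ to $(\rho_{0}-\rho_{\e})(x)\rho_{\e}(b)$, so its cb-norm is $O(\e)$. If $\omega:E\to E\hot\cB$ is a cb module map and $\Phi=(\Theta-\rho_{\e}\mu)\omega$, then $\Phi(x)=\sum\Phi(p_{n})\rho_{\e}(x_{n})$. By \eqref{frame} the row $(\Phi(p_{n}))_{n}$ has norm $O(\e)$. Thus
\[\|\Theta\omega x-\rho_{\e}(\mu\omega x)\|\leq O(\e)\,\|\rho_{\e}(x)\|\]
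at all matrix levels. We apply this to $\omega=\sigma$, for which $\mu\omega=1$, and to the two commutators, for which $\mu\omega=0$. Write
\[\theta=\Theta\sigma,\qquad\xi=\theta(x),\qquad\xi_{s}=\Theta(s\otimes 1)\sigma x,\qquad\xi_{t}=\Theta(t\otimes 1)\sigma x.\]
Fix $\e>0$ small enough. Then $\theta$ is a complete isomorphism of $E$ onto its range, and
\begin{equation}\label{transfer}
\|\xi_{s}-\theta(sx)\|\leq\tfrac14\|\xi\|,\qquad\|\xi_{t}-\theta(tx)\|\leq\tfrac14\|\xi\|.
\end{equation}

Since $\rho_{0}$ is a $*$-homomorphism, $\Theta(x\otimes a)^{*}\Theta(y\otimes b)=\rho_{\e}(a)^{*}\rho_{0}(\langle x,y\rangle)\rho_{\e}(b)$. The hypotheses on $s$ and $t$ therefore imply that $\xi^{*}\xi_{s}$ and $\xi^{*}\xi_{t}$ are selfadjoint, and that
\[\xi_{s}^{*}\xi_{s}+\xi_{t}^{*}\xi_{t}=(\xi_{s}+\xi_{t})^{*}(\xi_{s}+\xi_{t})-\xi^{*}\Theta(c\otimes 1)\sigma x .\]
These are identities between Hilbert space operators. They give
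\[|\im z|\,\|\xi\|\leq\|\xi_{s}+\xi_{t}-z\xi\|,\qquad\|\xi_{s}\|+\|\xi_{t}\|\lesssim\|\xi_{s}+\xi_{t}\|+\|x\|.\]
Now \eqref{apriori} follows from \eqref{transfer}, because $|\im z|-\frac12\geq\frac12|\im z|$.
\end{proof}

\begin{corollary}\label{resolvent}
Let $(E,S,\nabla)$ be a $C^{k}$-cycle with connection. For $|\im z|\geq 1$ the operator $S-z$ is invertible, and $\|(S-z)^{-1}\|_{cb}\lesssim|\im z|^{-1}$ on each $E_{j}$. Moreover $(1+iS/\nu)^{-1}\to 1$ strongly on each $E_{j}$ as $\nu\to\infty$.
\end{corollary}

\begin{proof}
Take $V=E_{1}$, $s=S$ and $t=0$. By \eqref{apriori} and the Neumann series, invertibility at one point of the half planes $|\im z|\geq 1$ implies invertibility in a disc of fixed radius around it. So it propagates from $\pm i$ to both half planes. The resolvents commute with $(S+i)^{j}$, which gives the bound on $E_{j}$. Finally, the operators $(1+iS/\nu)^{-1}$ are uniformly bounded on $E_{j}$ for $\nu\geq1$, and they converge to $1$ on the dense subspace $E_{j+1}$.
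\end{proof}

\section{Correspondences}

Throughout this section $(E,S,\nabla)$ and $(F,T,\nabla')$ are $C^{k}$-cycles with connection for $(A,B)$ and $(B,C)$. Their left actions are $\alpha,\beta$ and their splittings are $\sigma,\sigma'$. We write $\sigma(e)=\sum e_{r}\otimes b_{r}$.

\subsection{The retraction}
Put $Z=E\hot F$ and $Z_{m,n}=E_{m}\hot F_{n}$. The operators $s_{0}=S\otimes 1$ and $t_{0}=\gamma\otimes T$ anticommute on $Z_{1,1}$. Define
\[P=(1\otimes\beta)(\sigma\otimes 1):Z\to E\hot\cB\hot F\to Z,\qquad P(e\otimes f)=\sum e_{r}\otimes b_{r}f.\]
Since $\sigma$ is a module map, $P$ annihilates the closed span $I$ of the elements $eb\otimes f-e\otimes bf$. Since $\mu\sigma=1$, the range of $1-P$ lies in $I$. So $P$ is an idempotent with kernel $I$. The same holds in $Z_{m,n}$ for $m,n\leq k$, and we identify
\[X:=E\hot_{\cB}F=PZ,\qquad X_{m,n}:=E_{m}\hot_{\cB}F_{n}=PZ_{m,n},\qquad e\otimes_{\cB}f=P(e\otimes f).\]
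Let $\iota:X\to Z$ be the inclusion.

The module $X$ is a $C^{k}$-module over $C$. Indeed, if $E=p\cH_{\cB}$, then $X$ is the range of the even selfadjoint idempotent $p\otimes 1$ on $\cH_{\cB}\hot_{\cB}F=\cH\hot F$, and this is an orthogonal summand of $\cH\hot\cH_{\cC}\cong\cH_{\cC}$. The inner product is
\[\langle e\otimes_{\cB}f,e'\otimes_{\cB}f'\rangle=\langle f,\langle e,e'\rangle f'\rangle,\]
and the associated $C^{*}$-module is the interior tensor product $\mathscr{E}\hot_{B}\mathscr{F}$.

We define the operators, the left action and the splitting of the product by
\begin{equation}\label{structure}
\begin{aligned}
s&=Ps_{0}\iota,& t&=Pt_{0}\iota,\\
\alpha_{X}&=P(\alpha\otimes 1)(1\otimes\iota),\qquad&\sigma_{X}&=(P\otimes 1)(1\otimes\sigma')\iota,
\end{aligned}
\end{equation}
where $s$ and $t$ have domains $X_{1,0}$ and $X_{0,1}$. Thus $s=S\otimes 1$, $\alpha_{X}$ is the action $a\mapsto a\otimes1$, and
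\begin{equation}\label{formulas}
t(e\otimes_{\cB}f)=\sum\gamma e_{r}\otimes_{\cB}Tb_{r}f,\qquad\sigma_{X}(e\otimes_{\cB}f)=\sum e_{r}\otimes_{\cB}\sigma'(b_{r}f).
\end{equation}
The map $\sigma_{X}$ is $\cC$-linear and splits the multiplication, so it is a connection. If $\nabla e=\sum e'_{r}\otimes db'_{r}$, the right hand sides of \eqref{formulas} are
\[\gamma e\otimes_{\cB}Tf+\sum\gamma e'_{r}\otimes_{\cB}[T,b'_{r}]f,\qquad e\otimes_{\cB}\sigma'f+\sum e'_{r}\otimes_{\cB}[\nabla',b'_{r}]f.\]
So $t$ is the operator $1\otimes_{\nabla}T$, and $\sigma_{X}$ is the connection $1\otimes_{\nabla}\nabla'$, of \cite{Mes}.

\begin{lemma}\label{symmetric}
The operators $s$ and $t$ are symmetric, and $\sigma_{X}$ is Hermitian.
\end{lemma}

\begin{proof}
For $s$ this is clear. Let $x=e\otimes_{\cB}f$ and $x'=e'\otimes_{\cB}f'$ with $e,e'$ homogeneous. Write $\{e,e'\}=\sum a\otimes b$ with $a,b$ homogeneous. As $\sigma$ is even, the degrees satisfy $\partial e+\partial a=\partial e'+\partial b$. By \eqref{formulas},
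\[\langle x,tx'\rangle=\sum(-1)^{\partial e+\partial a}\langle a^{*}f,Tbf'\rangle,\qquad\{x,x'\}=\sum\{a^{*}f,bf'\},\]
where $f,f'\in F_{1}$ in the first formula. By \eqref{hermitian} we have $\{e',e\}=\sum b^{*}\otimes a^{*}$. Interchanging $x$ and $x'$ therefore replaces both sums by their adjoints.
\end{proof}

Consider the spaces $Z$, $X$ and $E\hot\cB\hot F$, and their tensor products with $\cA$ on the left or $\cC$ on the right. Each such space $M$ has subspaces $M_{m,n}$ for $0\leq m,n\leq k$. It also carries two operators, induced by $S,T$ or by $s,t$, with $\gamma$ inserted on all factors to the left of the one acted on. We say that a map $M\to N$ has \emph{order zero} if it is cb from $M_{m,n}$ to $N_{m,n}$ for all $m,n<k$. An even map is \emph{bitransverse} if it is cb from $M_{m,n}$ to $N_{m,n}$ for all $m,n\leq k$, and its commutators with both operators extend to maps of order zero. By the Leibniz rule, composites of bitransverse maps are bitransverse.

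\begin{lemma}\label{retract}
\begin{enumerate}
\item The maps $P:Z\to X$, $\iota$, $\alpha_{X}$ and $\sigma_{X}$ are bitransverse.
\item The operator $st+ts$ on $X_{1,1}$ extends to a map $c$ of order zero.
\item For large $\lambda>0$ and $m,n<k$, the maps $s+i\lambda:X_{m+1,n}\to X_{m,n}$ and $t+i\lambda:X_{m,n+1}\to X_{m,n}$ are complete isomorphisms.
\item There are maps $J_{\nu}:X\to X_{k,k}$ that are cb, and that on every $X_{m,n}$ are uniformly cb and converge strongly to $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each of $\alpha\otimes 1$, $\sigma\otimes 1$, $1\otimes\beta$, $1\otimes\sigma'$ commutes exactly with one of the two operators. Its commutator with the other has order zero by Definition \ref{cycle}(1). So these maps are bitransverse, and hence so is $P:Z\to Z$. The identities
\[sP-Ps_{0}=P[s_{0},P],\qquad s_{0}\iota-\iota s=[s_{0},P]\iota,\]
and their analogues for $t$, show that $P:Z\to X$ and $\iota$ are bitransverse. Now use \eqref{structure}.

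(2) We have $P[s_{0},P][t_{0},P]\iota=st-Ps_{0}t_{0}\iota$. Adding the same identity with $s$ and $t$ interchanged gives
\[st+ts=P\big([s_{0},P][t_{0},P]+[t_{0},P][s_{0},P]\big)\iota .\]

(3) On the even and odd parts of $E$, the operator $t_{0}$ is $\pm1\otimes T$. By Corollary \ref{resolvent}, $(t_{0}+i\lambda)^{-1}$ therefore has cb-norm $O(\lambda^{-1})$ on $Z_{m,n}$. Hence
\[(t+i\lambda)P(t_{0}+i\lambda)^{-1}\iota=1+P[t_{0},P](t_{0}+i\lambda)^{-1}\iota\]
is invertible on $X_{m,n}$ for large $\lambda$, and $t+i\lambda$ has a cb right inverse $X_{m,n}\to X_{m,n+1}$. It is injective because $t$ is symmetric. The same argument applies to $s$.

(4) Take $J_{\nu}=P\big((1+iS/\nu)^{-k}\otimes(1+iT/\nu)^{-k}\big)\iota$ and use Corollary \ref{resolvent}.
\end{proof}

\subsection{The resolvent}
For $j\leq k$ let $W_{j}=\bigcap_{m+n\leq j}X_{m,n}$, with the maximum of the matrix norms. The \emph{product operator} is
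\[D=s+t:W_{1}=X_{1,0}\cap X_{0,1}\to X.\]
Put $\Delta=s_{0}+t_{0}$. By Lemma \ref{retract}(1), the difference
\begin{equation}\label{Gamma}
\Gamma=DP-P\Delta,
\end{equation}
defined on $Z_{1,1}$, extends to a cb module map $Z\to X$.

\begin{proposition}\label{selfadjoint}
The operator $D$ is selfadjoint and regular, $X_{1,1}$ is a core for it, and $(D\pm i)^{-1}:X\to W_{1}$ is cb. For $a\in\cA_{k}$ we have $a(D\pm i)^{-1}\in\K(X)$.
\end{proposition}

\begin{proof}
\emph{Closedness.} By Lemmas \ref{symmetric} and \ref{retract}, Proposition \ref{estimate} applies to $X$ and $\sigma_{X}$ with $V=X_{1,1}$. The maps $J_{\nu}$ show that $X_{1,1}$ is dense in $W_{1}$, so \eqref{apriori} holds on $W_{1}$. Together with Lemma \ref{retract}(3) this gives $\|x\|_{W_{1}}\lesssim\|Dx\|+\|x\|$. Hence $D$ is closed and $X_{1,1}$ is a core.

\emph{The external resolvent.} For $\re z\geq 1$ we have $S^{2}+z=(S+i\sqrt z)(S-i\sqrt z)$ and $\re\sqrt z\geq\max\{1,(|z|/2)^{1/2}\}$. Corollary \ref{resolvent} yields
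\[\|(S^{2}+z)^{-1}\|_{cb}\lesssim|z|^{-1},\qquad\|S(S^{2}+z)^{-1}\|_{cb}\lesssim|z|^{-1/2},\]
and the same bounds hold for $T$. Let $\lambda$ be real with $|\lambda|\geq 2$. Put $z=\frac12\lambda^{2}+iu$ and
\[Q_{N}=\frac{1}{2\pi}\int_{-N}^{N}(\Delta-i\lambda)\big((S^{2}+z)^{-1}\otimes(T^{2}+\bar z)^{-1}\big)\,du .\]
Each $Q_{N}$ is a cb module map $Z\to Z_{1,1}$. As a map on $Z$, the integrand has cb-norm $O(|z|^{-3/2})$. So $Q_{N}$ converges in cb-norm to a map $Q:Z\to Z$ with $\|Q\|_{cb}=O(|\lambda|^{-1})$.

Since $s_{0}$ and $t_{0}$ anticommute, $\Delta^{2}+\lambda^{2}=(S^{2}+z)\otimes 1+1\otimes(T^{2}+\bar z)$ on $Z_{2,2}$. Therefore
\[(\Delta+i\lambda)Q_{N}=\frac{1}{2\pi}\int_{-N}^{N}\big((S^{2}+z)^{-1}\otimes 1+1\otimes(T^{2}+\bar z)^{-1}\big)\,du .\]
For $e\in E_{2}$ write $(S^{2}+z)^{-1}e=z^{-1}e-z^{-1}(S^{2}+z)^{-1}S^{2}e$. The integral of the first term tends to $\pi e$. The second term is holomorphic and $O(|z|^{-2})$ for $\re z>1$, so its integral tends to $0$ by Cauchy's theorem. The same applies to $T$. Hence $(\Delta+i\lambda)Q_{N}w\to w$ for $w$ in the algebraic tensor product $E_{2}\otimes F_{2}$.

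\emph{Compression.} For such $w$, equation \eqref{Gamma} gives $(D+i\lambda)PQ_{N}w\to Pw+\Gamma Qw$. As $D$ is closed and these $w$ are dense in $Z$, we conclude that $PQ$ maps $Z$ into $W_{1}$ and that $(D+i\lambda)PQ=P+\Gamma Q$. If $|\lambda|$ is large, then $\|\Gamma Q\iota\|_{cb}<1$. Then $D+i\lambda$, which is injective by symmetry, is bijective, and
\begin{equation}\label{formula}
(D+i\lambda)^{-1}=PQ\iota\,(1+\Gamma Q\iota)^{-1}.
\end{equation}
As in Corollary \ref{resolvent}, the estimate \eqref{apriori} propagates invertibility from $\pm i|\lambda|$ to $\pm i$. So $D$ is selfadjoint and regular. The estimate for $\|x\|_{W_{1}}$ shows that $(D\pm i)^{-1}:X\to W_{1}$ is cb.

\emph{Compactness.} Let $a\in\cA_{k}$. By Definition \ref{cycle}(2) and Lemma \ref{compact}, the map $a:E_{1}\to E$ is approximable, and so is $b:F_{1}\to F$ for each $b\in\cB_{k}$. Thus $a:X_{1,1}\to X$ is a cb-norm limit of finite sums of composites
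\[E_{1}\hot_{\cB}F_{1}\xrightarrow{\ \phi\otimes 1\ }F_{1}\xrightarrow{\ b\ }F\xrightarrow{\ e\otimes_{\cB}\,\cdot\ }X,\]
and is itself approximable. The maps $PQ_{N}\iota$ are cb from $X$ to $X_{1,1}$. By \eqref{formula}, $a(D+i\lambda)^{-1}$ is therefore approximable, and by the resolvent identity so is $a(D\pm i)^{-1}$. The latter is adjointable, so Lemma \ref{compact} shows that it is compact.
\end{proof}

\begin{remark}
It matters that $Q_{N}$ converges in the smooth norm. Compactness in a smooth module cannot be deduced from compactness in its $C^{*}$-completion, as is done in \cite[Corollary 5.5.2]{Mes}. If $\cB$ is the Lipschitz algebra of the circle, the diagonal matrix with entries $n^{-1}\sin nx$ is adjointable on $\cH_{\cB}$ and compact on the $C^{*}$-completion, but it does not belong to $\K(\cH_{\cB})$.
\end{remark}

\subsection{The product of cycles}
It remains to identify the Sobolev chain of $D$.

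\begin{proposition}\label{sobolev}
For $j\leq k$ we have $\Dom D^{j}=W_{j}$, with completely equivalent norms.
\end{proposition}

\begin{proof}
Proposition \ref{selfadjoint} also applies with $-T$ in place of $T$. Put $R_{\pm}=(s\pm t+i)^{-1}$. Let $y\in W_{1}$ and $x=R_{+}y$. For $w\in X_{1,1}$ we have $\langle tw,sx\rangle+\langle sw,tx\rangle=\langle cw,x\rangle=\langle w,cx\rangle$, whence
\[\langle(s-t-i)w,sx\rangle=\langle sw,y\rangle-\langle w,cx\rangle=\langle w,sy-cx\rangle=\langle(s-t-i)w,R_{-}(sy-cx)\rangle .\]
Since $(s-t-i)X_{1,1}$ is dense in $X$, it follows that
\begin{equation}\label{commute}
sx=R_{-}(sy-cx),\qquad tx=y-sx-ix .
\end{equation}

We show by induction that $R_{\pm}:W_{j}\to W_{j+1}$ is cb for $j<k$. The case $j=0$ is Proposition \ref{selfadjoint}. Let $j\geq 1$ and $y\in W_{j}$. By the induction hypothesis $x\in W_{j}$. Then $sy-cx\in W_{j-1}$, so \eqref{commute} and the induction hypothesis give $sx,tx\in W_{j}$. By Lemma \ref{retract}(3) this means that $x\in W_{j+1}$. Every step is cb in $y$. Replacing $T$ by $-T$ gives the statement for $R_{-}$.

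Since $D+i:W_{j+1}\to W_{j}$ is cb, it is a complete isomorphism for all $j<k$.
\end{proof}

\begin{theorem}\label{product}
The triple $(E\hot_{\cB}F,\ S\otimes 1+1\otimes_{\nabla}T,\ 1\otimes_{\nabla}\nabla')$ is a $C^{k}$-cycle with connection for $(A,C)$. For $j\leq k$ its $j$-th Sobolev module is $\bigcap_{m+n=j}E_{m}\hot_{\cB}F_{n}$. This product is associative up to isomorphism.
\end{theorem}

\begin{proof}
By Lemma \ref{symmetric} and Propositions \ref{selfadjoint} and \ref{sobolev}, only transversality, the levels $l<k$ and associativity are left.

Let $M$ be $X$, $\cA\hot X$ or $X\hot\cC$, and let $M_{j}$ be formed with $\Dom D^{j}$. We claim that $M_{j}=\bigcap_{m+n\leq j}M_{m,n}$ for $j\leq k$, with completely equivalent norms. The inclusion of the left side in the right is cb by Proposition \ref{sobolev}. Conversely, on $X_{k,k}$ the operator $(D+i)^{j}$ is a linear combination of words in $s$ and $t$. Each word is cb from some $X_{m,n}$ with $m+n\leq j$ to $X$. Hence
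\[\|y\|_{M_{j}}\lesssim\max_{m+n\leq j}\|y\|_{M_{m,n}}\qquad(y\in M_{k,k}),\]
and the maps $J_{\nu}$ extend this to the whole intersection. The claim shows that a bitransverse map between these spaces is transverse $C^{k}$ for $D$. By Lemma \ref{retract}(1), this applies to $\alpha_{X}$ and $\sigma_{X}$.

For $l<k$, apply what has been proved to the $C^{l}$-cycles $E^{l}$ and $F^{l}$. The projection and the connection of their product have the same matrices as those of $X$. Its operator extends $D$, so the resolvents have the same matrices as well. This product is therefore $X^{l}$, and all of Definition \ref{cycle} holds.

Let $(G,U,\nabla'')$ be a third cycle. Both bracketings of the triple product are the quotient of $E\hot F\hot G$ by the closed span of the same balancing relations, with the same inner product and left action. Write $\sigma'(b_{r}f)=\sum_{v}f_{rv}\otimes c_{rv}$. For $e\in E_{1}$, $f\in F_{1}$, $g\in G_{1}$, formula \eqref{formulas} shows that both product operators send the class of $e\otimes f\otimes g$ to that of
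\[Se\otimes f\otimes g+\sum\gamma e_{r}\otimes Tb_{r}f\otimes g+\sum\gamma e_{r}\otimes\gamma f_{rv}\otimes Uc_{rv}g .\]
Both splittings send it to the class of $\sum e_{r}\otimes f_{rv}\otimes\sigma''(c_{rv}g)$. By two applications of Proposition \ref{selfadjoint}, these vectors span a core for either operator. So the two cycles are isomorphic.
\end{proof}

\subsection{The $KK$-product}
The bounded transform $\mathfrak{b}(S)=S(1+S^{2})^{-1/2}$ of an unbounded cycle is a Kasparov module \cite{BJ}. We denote its class by $[\mathscr{E},S]$. For $e\in\mathscr{E}$ let $L_{e}:\mathscr{F}\to\mathscr{E}\hot_{B}\mathscr{F}$ be the map $f\mapsto e\otimes f$.

\begin{theorem}[{Kucerovsky \cite[Theorem 13]{Kuc}}]\label{Kuc}
Let $(\mathscr{E},S)$, $(\mathscr{F},T)$ and $(\mathscr{E}\hot_{B}\mathscr{F},D)$ be unbounded cycles for $(A,B)$, $(B,C)$ and $(A,C)$. The third represents the Kasparov product of the first two, provided that
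\begin{enumerate}
\item for all $e$ in a dense subset of $A\mathscr{E}$, the commutator of $\left(\begin{smallmatrix}D&0\\0&T\end{smallmatrix}\right)$ with $\left(\begin{smallmatrix}0&L_{e}\\L_{e}^{*}&0\end{smallmatrix}\right)$ is defined and bounded on $\Dom D\oplus\Dom T$;
\item $\Dom D\subset\Dom(S\otimes 1)$;
\item there is $\kappa\in\mathbb{R}$ with $\langle(S\otimes 1)x,Dx\rangle+\langle Dx,(S\otimes 1)x\rangle\geq\kappa\langle x,x\rangle$ for all $x\in\Dom D$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{KK}
The product of Theorem \ref{product} satisfies
\[[\mathscr{E}\hot_{B}\mathscr{F},\ S\otimes 1+1\otimes_{\nabla}T]=[\mathscr{E},S]\otimes_{B}[\mathscr{F},T]\in KK(A,C).\]
\end{theorem}

\begin{proof}
The span of $\cA_{k}E_{1}\cB_{k}$ is graded, lies in $E_{1}$ and is dense in $A\mathscr{E}$. Let $e$ be a homogeneous element of it. Then $L_{e}F_{1}\subset X_{1,1}$ and $L_{e}^{*}W_{1}\subset F_{1}$. By \eqref{Gamma},
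\[DL_{e}-(-1)^{\partial e}L_{e}T=L_{Se}+\Gamma(e\otimes\cdot\,)\]
on $F_{1}$. The right hand side is cb, and it has the formal adjoint $L_{e}^{*}D-(-1)^{\partial e}TL_{e}^{*}$ on $W_{1}$. By Lemma \ref{adjoint} it is adjointable, so both operators extend to the $C^{*}$-modules. Passing to closures proves (1).

The map $c$ is cb and symmetric, so it too extends to an adjointable operator on the $C^{*}$-module. On the span of $X_{1,1}C$, which is a core for $D$ there, we have
\begin{align*}
\langle Dx,Dx\rangle&=\langle sx,sx\rangle+\langle tx,tx\rangle+\langle x,cx\rangle,\\
\langle sx,Dx\rangle+\langle Dx,sx\rangle&=2\langle sx,sx\rangle+\langle x,cx\rangle\geq-\|c\|\langle x,x\rangle .
\end{align*}
The first line shows that $s$ is continuous for the graph norm of $D$, which gives (2). The second line then extends to $\Dom D$, which gives (3).
\end{proof}

\subsection{The category}
\begin{definition}
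A \emph{$C^{k}$-correspondence} between $C^{k}$-spectral triples $(A,H,D)$ and $(B,H',D')$ is an isomorphism class of $C^{k}$-cycles $(E,S,\nabla)$ for $(A,B)$ such that $(E,S,\nabla)\circ(H',D')\cong(H,D)$. The set of these classes is denoted by $\Cor_{k}(D,D')$.
\end{definition}

\begin{theorem}\label{functor}
For every $k\geq 1$, the sets $\Cor_{k}(D,D')$ are the morphism sets of a category whose objects are the $C^{k}$-spectral triples. The assignments $(A,H,D)\mapsto A$ and $(E,S,\nabla)\mapsto[\mathscr{E},S]$ define a functor $\Cor_{k}\to KK$.
\end{theorem}

\begin{proof}
The construction \eqref{structure} respects isomorphisms, and it is associative by Theorem \ref{product}. If $E\circ H'\cong H$ and $F\circ H''\cong H'$, then
\[(E\circ F)\circ H''\cong E\circ(F\circ H'')\cong H.\]
So a product of correspondences is a correspondence. The triple $(\cB,0,d)$, whose splitting is $b\mapsto 1\otimes b$, is a $C^{k}$-cycle with connection for $(B,B)$. By \eqref{formulas} it is a two-sided identity under the isomorphisms $E\hot_{\cB}\cB\cong E$ and $\cB\hot_{\cB}F\cong F$. Its class is $[B,0]=1\in KK(B,B)$. Compatibility with composition is Theorem \ref{KK}.
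\end{proof}

In particular, a correspondence carries the $K$-homology class of $(B,H',D')$ to that of $(A,H,D)$. Applying the theorem for all $k$ gives the corresponding statement for smooth correspondences. Degrees are covered as well, since the algebras are graded. A spectral triple of degree $m$ for $A$ is an even triple for the graded tensor product of $A$ with the Clifford algebra $\C_{m}$. For triples of degrees $m$ and $n$ the functor thus takes values in $KK_{m-n}(A,B)$.

\appendix
\section{Comparison of the smoothness conditions}

Let $D$ be odd, selfadjoint and regular in a Hilbert space or a $C^{k}$-module, and put $\Lambda=D+i$. For an operator $y$ with bounded commutator $[D,y]$, let
\[\pi(y)=\begin{pmatrix}y&0\\ [D,y]&\gamma y\gamma\end{pmatrix}.\]
This matrix preserves the graph of $D$. In \cite[\S 4.1]{Mes} one sets $\theta_{0}(a)=a$ and $\pi_{n+1}(a)=\pi(\theta_{n}(a))$. The operator $\theta_{n+1}(a)$ is the sum of two compressions of $\pi_{n+1}(a)$: to the graph of $D$ in the first summand of $\theta_{n}$, and to the complement of the graph in the second. (For $n=0$ both summands are the whole module.) The $k$-th Sobolev algebra consists of the $a$ for which $\pi_{1}(a),\dots,\pi_{k}(a)$ are defined, and it is normed by these matrices and $a$.

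The maps
\[(x,Dx)\mapsto\Lambda x,\qquad(x,x')\mapsto\Lambda^{-1}x'-D\Lambda^{-1}x\]
identify the graph and its complement unitarily with the module, and they commute with $D$. They carry the two compressions of $\pi(y)$ to $\Lambda y\Lambda^{-1}$ and $\Lambda^{-1}\gamma y\gamma\Lambda$. By induction, the nonzero part of $\theta_{n}(a)$ is equivalent to
\[\Lambda^{n}a\Lambda^{-n}\oplus\Lambda^{-n}\gamma^{n}a\gamma^{n}\Lambda^{n}.\]
Thus the recursive condition says that $\Lambda^{j}[D,a]\Lambda^{-j}$ is bounded for $|j|<k$. By the Leibniz rule, these operators and $a$ control $\Lambda^{j}a\Lambda^{-j}$ for $|j|\leq k$. So the recursive norm is completely equivalent to \eqref{knorm}. The same computation applies with a connection in place of $a$.

For a cycle, \cite[\S\S 4.6, 5.3]{Mes} therefore requires that $\Lambda^{j}[S,a]\Lambda^{-j}$ and $\Lambda^{j}[S,\nabla]\Lambda^{-j}$ be cb for $|j|<k$, where now $\Lambda=S+i$, and that the first depend completely boundedly on $a$. By \eqref{frame}, a map from $\cA$ to the cb module endomorphisms of $E$ is cb for the matrix norms exactly when the associated map $\cA\hot E\to E$ is cb. So the conditions with $j\geq 0$ amount to Definition \ref{cycle}(1). Those with $j<0$ follow from them by Lemma \ref{adjoint}. Indeed, the adjoint of $[S,a]$ is $\pm[S,a^{*}]$ for homogeneous $a$, and \eqref{hermitian} shows that $\kappa=[S,\nabla]$ satisfies $\langle e,\kappa e'\rangle=-\langle e',\kappa e\rangle^{*}$.

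In \cite{Mes} the condition on $\nabla$ is imposed only at level $k$. With $R=(S+i)^{-1}$, it is expressed by the identities
\[\sigma R-R\sigma=R\kappa R,\qquad\kappa R^{j}=R^{j}\kappa_{j}\quad(0\leq j<k)\]
for suitable cb module maps $\kappa,\kappa_{j}$. These are identities between bounded matrices, so they persist at the levels $l<k$. Lastly, \cite{Mes} builds the grading into $d$ and into the multiplication map, whereas we place it in $\gamma\otimes T$. The map $1\otimes\gamma$ on $\cB\hot\cB$ converts one convention into the other.

\end{document}
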